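\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Gac}{\Gamma^{\mathrm{ac}}}
\newcommand{\Lac}{\Lambda^{\mathrm{ac}}}
\newcommand{\FGr}{\mathcal{F}_{\mathrm{Gr}}}
\newcommand{\KS}{\overline{\mathbf{KS}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sh}{Sh}

\numberwithin{equation}{section}
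\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Athm}{Theorem}
\renewcommand{\theAthm}{A.\arabic{Athm}}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The big Heegner point Kolyvagin system]{A short construction of the big Heegner point Kolyvagin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\"uy\"ukboduk's theorem that Howard's big Heegner points descend to a Kolyvagin system for the anticyclotomic deformation of a Hida family. The derived classes are the top coefficients of the Euler system in a truncated group ring. One cocycle identity gives both their transversality and the finite-singular relation, and at the primes dividing the tame level the local cohomology vanishes. We also show that the finite-singular comparison map must include a Frobenius twist, and that the Tamagawa hypothesis is unnecessary when the primes dividing the tame level split.
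\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the passage, carried out by B\"uy\"ukboduk in \cite{Buy}, from Howard's Euler system of big Heegner points to a Kolyvagin system. We first fix enough notation to state the result.

Fix $N\geq 1$ and a prime $p\nmid 6N$. Let $f$ be an ordinary $p$-stabilized newform of tame level $N$ and weight at least $2$ on $\Gamma_0(Np)$, whose character is a power of the Teichm\"uller character. Write $\RR$ for the branch of the Hida family through $f$, $\TT$ for the self-dual twist of its Galois representation, and $\Tb$ for the residual representation of $\TT$. Let $K$ be an imaginary quadratic field.

\begin{hypo}\label{hypo}
The residual representation of $f$ is absolutely irreducible and $p$-distinguished. The ring $\mathcal{O}_K$ has a quotient isomorphic to $\ZZ/N\ZZ$, and its class number is prime to $p$.
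\end{hypo}

Denote by $H_c$ the ring class field of conductor $c$, and by $K_\alpha$ the largest $p$-extension of $K$ in $H_{p^{\alpha+1}}$. Put $K_\infty=\bigcup K_\alpha$, $\Gac=\Gal(K_\infty/K)$ and $\Lac=\ZZ_p[[\Gac]]$. For $c$ prime to $N$, Howard \cite{How07} defines a big Heegner point $\XX_c\in H^1(H_c,\TT)$. These give a class
\[
\zz_\infty=\bigl\{\cores_{H_{p^{\alpha+1}}/K_\alpha}U_p^{-\alpha}\XX_{p^{\alpha+1}}\bigr\}_\alpha\in\varprojlim_\alpha H^1(K_\alpha,\TT)=H^1(K,\TT\otimes\Lac).
\]
The two local hypotheses of \cite{Buy} are as follows. Here $\Fil_v^-$ is the quotient in the ordinary filtration and $c_\ell$ is the Tamagawa number.

\medskip
\noindent\textbf{(H.stz)} $H^0(K_v,\Fil_v^-\Tb)=0$ for all $v\mid p$.

\smallskip
\noindent\textbf{(H.Tam)} For every prime $\ell\mid N$: (i) $p\nmid\ell^2-1$, and (ii) $p\nmid c_\ell(T_S)$ for the specialization $T_S$ of $\TT$ at some classical eigenform of the family.

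\begin{Athm}[See Theorem \ref{thm:KS}]\label{A1}
Under \textup{\textbf{H.Tam}} and \textup{\textbf{H.stz}}, some Kolyvagin system $\boldsymbol{\kappa}\in\KS(\TT\otimes\Lac,\FGr)$ has $\kappa_1=\zz_\infty$.
\end{Athm}

This is \cite[Theorem A.1]{Buy}, with the same Selmer structure and the same sets of Kolyvagin primes. One point in the definition of $\KS$ has to be corrected. The comparison map written down in \cite[\S4.2]{Buy} is obtained by evaluating cocycles; we call it \emph{untwisted}. The derived classes satisfy the untwisted relation only up to an automorphism of the coefficient module, which \cite{Buy}, following \cite[Theorem 1.7.5]{How04}, absorbs into the classes. That automorphism does not commute with $G_K$, so it does not act on global cohomology. Mastella and Zerman \cite{MZ,Zer} keep such automorphisms in the relation, and speak of \emph{modified} Kolyvagin systems. We do likewise: our automorphism is the Frobenius at $\ell$, and it is part of the comparison map \eqref{eq:fs}. Whether the twist can be avoided is left open in \cite[\S1]{Zer}. It cannot:

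\begin{Athm}[See \S\ref{sec:twist}]\label{A2}
Suppose, as in \cite[\S4.3]{Buy}, that $\Tb$ is absolutely irreducible over $G_K$. If $\KS(\TT\otimes\Lac,\FGr)$ is formed with the untwisted comparison maps, then each of its elements has $\kappa_1=0$.
\end{Athm}

Since $\zz_\infty\neq0$ when the primes dividing $N$ split in $K$ and $p\nmid\varphi(N)$ \cite[Corollary 3.1.2]{How07}, Theorem \ref{A1} would be false without the twist. Our method also gives the following strengthening.

\begin{Athm}[See \S\ref{sec:notam}]\label{A3}
If every prime dividing $N$ splits in $K$, then Theorem \ref{A1} holds without \textup{\textbf{H.Tam}}.
\end{Athm}

Let us compare the proof of Theorem \ref{A1}, which does not use \S\ref{sec:compl}, with earlier ones. Fouquet \cite{Fou} descends at each specialization separately. The argument of \cite{Buy} interpolates the Steinberg filtration and the Tamagawa numbers over $\RR$, uses universal norms at $p$, and refers to \cite{How04,Nek92} for transversality and for the finite-singular relation. The closest later works are \cite{MZ}, which treats general anticyclotomic Euler systems by extending a local formula of Nekov\'a\v{r} \cite{Nek92}, and \cite{Zer}, which treats Shimura curves. Both impose a big image hypothesis and pass to a subset of the Kolyvagin primes. Marannino and Zerman \cite{MaZ} give a version with ultraprimes for a single form, which needs no Tamagawa hypothesis.

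Here the descent takes place over $K$, with coefficients in a group ring in which we set $(\sigma_\ell-1)^2=0$. The norm relation says that only the top coefficient of the Euler system class survives, and this coefficient is $\kappa_n$. Its existence and its behaviour at $p$ both come from the left exactness of $H^1$. At a Kolyvagin prime, the congruence relation is an identity of cocycles whose reduction is the transverse condition and the finite-singular relation at once. At primes dividing $N$ there is nothing to check, because \textbf{H.Tam} makes the local $H^1$ zero.

Several ingredients are older. The classes $\kappa_n$ are, up to units, Kolyvagin's derivatives \cite{Kol}. Reading derivatives as Taylor coefficients in a group ring is due to Darmon \cite{Dar}; see also \cite{MR11}. The cancellation of $\Fr_\lambda-1$ in Proposition \ref{prop:key} goes back to \cite{Kol,Nek92}, and for CM points the Frobenius already appears in the relation of \cite[\S5]{Nek07}.

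\subsection{Notation and hypotheses}
Hypothesis \ref{hypo} is always in force. Cohomology is continuous, tensor products with $\Lac$ are completed, and Frobenius elements are arithmetic. We write $I_v$ for an inertia group at $v$. We put $\MM=\TT\otimes\Lac$. The group $G_K$ acts on the group ring of any abelian quotient by multiplication, and diagonally on tensor products such as $\MM$.

\section{The big Galois representation and its Heegner classes}

We use the following facts from \cite[\S2.1, Proposition 2.4.1]{How07}. The ring $\RR$ is a complete local Noetherian domain with finite residue field. The module $\TT$ is free of rank two, is unramified outside $Np$, and has a perfect alternating pairing $\langle\ ,\ \rangle:\TT\times\TT\to\RR(1)$. For $v\mid p$ there is an exact sequence of $G_{K_v}$-modules
\[
0\lra\Fil_v^+\TT\lra\TT\lra\Fil_v^-\TT\lra0
\]
whose ends are free of rank one. We extend it to other coefficients by tensor product. Finally, $\TT$ is the twist of Hida's representation by $\Theta^{-1}$, where $\Theta$ is the critical character, viewed also as a character of $\ZZ_p^\times$. For $\ell\nmid Np$, the automorphism $F_\ell$ of $\TT$ given by the Frobenius at a fixed place above $\ell$ has characteristic polynomial
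\begin{equation}\label{eq:charpoly}
X^2-a_\ell X+\ell,\qquad a_\ell=\Theta(\ell)^{-1}\mathrm{T}_\ell,
\end{equation}
where $\mathrm{T}_\ell$ is the Hecke operator.

\begin{lemma}\label{lem:basic}
\textup{(i)} The $G_K$-module $\Tb$ has no trivial composition factor.

\textup{(ii)} For $\ell\nmid Np$, the endomorphism $F_\ell^2-1$ of $\TT$ is injective.
\end{lemma}

\begin{proof}
(i) Since $\Tb$ is absolutely irreducible over $G_\QQ$, it is semisimple over $G_K$, and the $G_\QQ$-stable subspace $\Tb^{G_K}$ is zero.

(ii) The determinant is $(\ell+1)^2-a_\ell^2$. It is nonzero because the specialization of $a_\ell$ at $f$ has absolute value at most $2\sqrt{\ell}$, by Deligne's bound.
\end{proof}

Let $\NN$ be the set of square-free products of primes $\ell\nmid Np$ inert in $K$. For such a prime we write $\lambda=\ell\mathcal{O}_K$. If $c>1$ is prime to $\ell$, then $\lambda$ splits completely in $H_c$, and $H_{c\ell}/H_c$ is cyclic of degree $\ell+1$ and totally ramified above $\lambda$. For $n\in\NN$, let $K(n)$ be the largest $p$-extension of $K$ in $H_n$, and put $\GG_n=\Gal(K(n)/K)$. As $p$ does not divide the class number,
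\[
\Gal(K_\infty K(n)/K)=\Gac\times\GG_n,\qquad\GG_n=\prod_{\ell\mid n}\GG_\ell .
\]
The factor $\GG_\ell$ is both the inertia and the decomposition group at $\lambda$. It is cyclic, of order the $p$-part of $\ell+1$, and we fix a generator $\sigma_\ell$.

\begin{prop}[Howard]\label{prop:howard}
Let $c$ be a multiple of $p$ prime to $N$, and let $\ell\nmid Nc$ be inert in $K$.
\begin{itemize}
\item[(i)] $\cores_{H_{cp}/H_c}\XX_{cp}=U_p\XX_c$ and $\cores_{H_{c\ell}/H_c}\XX_{c\ell}=\mathrm{T}_\ell\XX_c$.
\item[(ii)] For every place $w\mid\ell$, the classes $\XX_{c\ell}$ and $\Theta(\ell)\Fr_w\XX_c$ agree in $H^1(H_{c\ell,w},\TT)$.
\item[(iii)] $\XX_c$ is unramified outside $Np$, and maps to zero in $H^1(H_{c,w},\Fil_w^-\TT)$ for $w\mid p$.
\end{itemize}
\end{prop}

See \cite[\S2.2, Propositions 2.3.1 and 2.3.2, proof of Proposition 2.4.5]{How07}.

\begin{rem}
The congruence (ii) is usually quoted without the unit $\Theta(\ell)$, so we recall why it is present when $\Fr_w$ acts through $\TT$. Howard forms $\XX_c$ from the Kummer images of $\Theta^{-1}$-twisted traces of CM points $h_{c,s}$ on modular curves with good reduction at $\ell$. The divisor $\mathrm{T}_\ell h_{c,s}$ is the sum of the conjugates of $h_{c\ell,s}$ under inertia at $\ell$ \cite[proof of Proposition 2.3.1]{How07}. The Eichler--Shimura relation therefore gives $h_{c\ell,s}\equiv\Fr_wh_{c,s}$ modulo every $w\mid\ell$. The traces for $c\ell$ and for $c$ run over the same group $\Gal(H_{c\ell p^s}/H_{c\ell})=\Gal(H_{cp^s}/H_c)$, and a Kummer class at $w$ depends only on the reduction of the point. This gives (ii), since the operator $\Fr_w$ on points becomes $\Theta(\ell)\Fr_w$ after twisting by $\Theta^{-1}$.
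\end{rem}

\section{Cohomology at the primes dividing the tame conductor}

\begin{prop}\label{prop:tame}
Under \textup{\textbf{H.Tam}}, $H^1(K_v,\Tb)=0$ for every $v\mid N$.
\end{prop}

\begin{proof}
By self-duality, local duality and the local Euler characteristic formula, we have $\#H^1(K_v,\Tb)=\#H^0(K_v,\Tb)^2$. So it suffices to show that $H^0(K_v,\Tb)=0$.

Let $\ell$ be the prime below $v$, let $T_S$ be as in \textbf{H.Tam}, and put $V=T_S[1/p]$ and $A=V/T_S$. The corresponding eigenform is new of tame level $N$, and $\det V$ is the cyclotomic character. By local-global compatibility \cite{Car}, $V^{I_\ell}=0$ if $\ell^2\mid N$, while if $\ell\,\|\,N$ then $I_\ell$ acts unipotently and $V^{I_\ell}$ is a line on which $\Fr_\ell$ acts by $\pm\ell$. The divisible part $B$ of $A^{I_\ell}$ is the image of $V^{I_\ell}$, so $B^{\Fr_\ell=1}=0$ by \textbf{H.Tam}(i). The order of $(A^{I_\ell}/B)^{\Fr_\ell=1}$ is by definition the $p$-part of $c_\ell(T_S)$, which is $1$. Thus $H^0(\QQ_\ell,A)=0$. As $\Tb$ embeds in $A$, we get $H^0(\QQ_\ell,\Tb)=0$.

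If $\ell$ splits in $K$, we are done. Otherwise Hypothesis \ref{hypo} forces $\ell$ to ramify in $K$ and $\ell\,\|\,N$. Then $I_\ell$ acts on $T_S$ through a pro-$p$ group, so $G_{K_v}$ and $G_{\QQ_\ell}$ have the same image in $\mathrm{Aut}(T_S)$, and the same invariants on $\Tb$.
\end{proof}

\section{Kolyvagin descent in the group ring}

\subsection{Selmer structures and Kolyvagin systems}
Let $\pi$ be a uniformizer of the coefficient ring of $f$, choose $x\in\RR$ with $(\pi,x)$ primary to the maximal ideal, and let $\gamma$ be a topological generator of $\Gac$. For positive integers $k,m,r$ put
\[
R_{k,m,r}=\RR[[\Gac]]/(\pi^k,x^m,(\gamma-1)^r),\qquad T_{k,m,r}=\MM\otimes_{\RR[[\Gac]]}R_{k,m,r}.
\]
We write $T$ for $T_{k,m,r}$ when the indices are fixed. It is finite and killed by $p^k$.

The Greenberg condition $H^1_{\FGr}(K_v,\MM)$ is the group of unramified classes if $v\nmid p$, and the image of $H^1(K_v,\Fil_v^+\MM)$ if $v\mid p$. Its image in $H^1(K_v,T)$ is by definition $H^1_{\FGr}(K_v,T)$.

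Let $\PP_{k,m,r}$ be the set of primes $\ell\in\NN$ such that $p^k\mid\ell+1$ and $G_{K_\lambda}$ acts trivially on $T$. Let $\NN_{k,m,r}$ be the set of their square-free products. We let $F_\ell$ act on $\MM[\GG_n]$ and its quotients \emph{through the factor $\TT$ only}. This action commutes with $G_{K_\lambda}$. For $\ell\nmid n$, the element $\Fr_\lambda$ acts on $\MM[\GG_n]$ as $F_\ell^2$. Hence \eqref{eq:charpoly} gives, for $\ell\in\PP_{k,m,r}$,
\begin{equation}\label{eq:modT}
\ell=-1,\qquad F_\ell^2=1,\qquad a_\ell=F_\ell+\ell F_\ell^{-1}=0\qquad\text{on }T.
\end{equation}

For such $\ell$ we have $H^1(K_\lambda,T)=\Hom(G_{K_\lambda},T)$. Let $t_\ell:G_{K_\lambda}\to\GG_\ell\to\ZZ/p^k\ZZ$ be the character with $\sigma_\ell\mapsto1$. A class is \emph{transverse} if it factors through $\GG_\ell$, that is, if it equals $t_\ell\cdot b$ for some $b\in T$. The transverse classes map isomorphically onto the quotient $H^1_s$ of $H^1(K_\lambda,T)$ by the unramified subgroup $H^1_f$ \cite[Lemma 1.2.4]{MR04}. The comparison isomorphism is
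\begin{equation}\label{eq:fs}
\phi_\lambda^{\mathrm{fs}}:H^1_f(K_\lambda,T)\lra H^1_s(K_\lambda,T)\otimes\GG_\ell,\qquad c\longmapsto\bigl(t_\ell\cdot F_\ell\,c(\Fr_\lambda)\bigr)\otimes\sigma_\ell .
\end{equation}
It depends neither on $\sigma_\ell$ nor on the place above $\ell$. The untwisted map is obtained by omitting $F_\ell$. We use the generators $\sigma_\ell$ to suppress the factors $\bigotimes_{\ell\mid n}\GG_\ell$ of \cite[Definition 3.1.3]{MR04}.

\begin{define}\label{def:KS}
A \emph{Kolyvagin system} for $T_{k,m,r}$ is a family of classes $\kappa_n\in H^1(K,T)$, indexed by $n\in\NN_{k,m,r}$, such that
\begin{itemize}
\item[(a)] $\loc_v\kappa_n\in H^1_{\FGr}(K_v,T)$ for all $v\nmid n$;
\item[(b)] for $n\ell\in\NN_{k,m,r}$, the class $\loc_\lambda\kappa_{n\ell}$ is transverse, with singular part $\phi_\lambda^{\mathrm{fs}}(\loc_\lambda\kappa_n)$.
\end{itemize}
The module $\KS(\TT\otimes\Lac,\FGr)$ is the inverse limit over $(k,m,r)$. That is, an element consists of a Kolyvagin system for each triple, and these are compatible under reduction at every $n$ where both classes are defined.
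\end{define}

\subsection{The Euler system over $K$}
Let $L/K$ be finite abelian with group $G$. Shapiro's isomorphism
\[
\Sh:H^1(L,\TT)\lra H^1(K,\TT[G]),\qquad\Sh(\xi)=\cores_{L/K}(\xi\otimes1),
\]
turns corestriction into projection of group rings. If $w\mid v$ has decomposition group $G_w\subset G$, the double coset formula reads
\begin{equation}\label{eq:coset}
\loc_v\Sh(\xi)=\sum_{g\in G/G_w}\cores_{L_w/K_v}\bigl(\loc_w(g\xi)\otimes g\bigr).
\end{equation}
For $n\in\NN$, project $\Theta(n)^{-1}U_p^{-\alpha}\Sh(\XX_{np^{\alpha+1}})$ to the group ring of $\Gal(K_\alpha/K)\times\GG_n$. By Proposition \ref{prop:howard}(i) the results are compatible in $\alpha$, and so define
\[
z_n\in H^1(K,\MM[\GG_n]),\qquad z_1=\zz_\infty .
\]
For $n\ell\in\NN$, let $s_\ell:\MM[\GG_{n\ell}]\to\MM[\GG_n]$ be the map $\sigma_\ell\mapsto1$. Let $\nu_\ell:\MM[\GG_n]\to\MM[\GG_{n\ell}]$ be multiplication by $1+\sigma_\ell+\dots+\sigma_\ell^{\ell}$. Both maps are $G_K$-equivariant, and $s_\ell\nu_\ell=\ell+1$.

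\begin{lemma}\label{lem:ES}
For $n\ell\in\NN$:
\begin{itemize}
\item[(i)] $s_\ell z_{n\ell}=a_\ell z_n$;
\item[(ii)] $\loc_\lambda z_{n\ell}=\nu_\ell F_\ell\loc_\lambda z_n$;
\item[(iii)] $z_n$ is unramified outside $Nnp$, and maps to zero in $H^1(K_v,\Fil_v^-\MM[\GG_n])$ for $v\mid p$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii) restate the same parts of Proposition \ref{prop:howard}, the latter by \eqref{eq:coset}. For (ii), take $c=np^{\alpha+1}$ and $L=H_{c\ell}$, and let $\nu$ be the sum of the $\ell+1$ elements of $G_w=\Gal(H_{c\ell}/H_c)$. On unramified classes in $H^1(K_\lambda,\TT)$, conjugation by $\Fr_w$ is the map induced by $F_\ell$. So Proposition \ref{prop:howard}(ii), at the place $g^{-1}w$, says that $\loc_w(g\XX_{c\ell})$ is the restriction to $L_w$ of $\Theta(\ell)F_\ell\loc_w(g\XX_c)$. By \eqref{eq:coset} and the projection formula,
\[
\loc_\lambda\Sh(\XX_{c\ell})=\Theta(\ell)\sum_{g\in\Gal(H_c/K)}F_\ell\loc_w(g\XX_c)\otimes\nu g=\Theta(\ell)\,\nu F_\ell\loc_\lambda\Sh(\XX_c).
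\]
Since $G_w$ maps onto $\GG_\ell$, the element $\nu$ projects to $\nu_\ell$.
\end{proof}

\subsection{The derived classes}
Fix $(k,m,r)$. For $n\in\NN_{k,m,r}$ put
\[
\eps_\ell=\sigma_\ell-1,\qquad\eps_n=\prod_{\ell\mid n}\eps_\ell,\qquad W_n=T[\GG_n]/(\eps_\ell^2:\ell\mid n).
\]
As $p^k$ divides each $\#\GG_\ell$, we have $W_n=\bigoplus_{d\mid n}\eps_dT$ as an $\RR$-module, each summand being a copy of $T$. So there is an exact sequence of $G_K$-modules
\begin{equation}\label{eq:top}
0\lra T\xrightarrow{\ \eps_n\ }W_n\xrightarrow{\ (s_\ell)\ }\bigoplus_{\ell\mid n}W_{n/\ell}.
\end{equation}
Because $\Gac\times\GG_n$ is a pro-$p$ group, $W_n$ is a successive extension of copies of $\Tb$. Likewise $\Fil_v^\pm W_n$ is a successive extension of copies of $\Fil_v^\pm\Tb$.

\begin{lemma}\label{lem:left}
Let $G$ be a profinite group and $0\to X\to Y\to Z$ an exact sequence of finite $\RR[G]$-modules. If $Z$ has no trivial composition factor, then $0\to H^1(G,X)\to H^1(G,Y)\to H^1(G,Z)$ is exact.
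\end{lemma}

\begin{proof}
Neither $Y/X$ nor the cokernel of $Y\to Z$ has nonzero invariants. Apply the two long exact sequences.
\end{proof}

Let $\bar z_n$ be the image of $z_n$ in $H^1(K,W_n)$. By Lemma \ref{lem:ES}(i) and \eqref{eq:modT}, it is killed by $s_\ell$ for every $\ell\mid n$. Lemma \ref{lem:left} applies to \eqref{eq:top} by Lemma \ref{lem:basic}(i), and this justifies the next definition.

\begin{define}\label{def:kappa}
Let $\kappa_n\in H^1(K,T)$ be the unique class with $\eps_n\kappa_n=\bar z_n$.
\end{define}

\subsubsection{Local properties away from $n$}

\begin{prop}\label{prop:away}
Let $v\nmid n$. Assume \textup{\textbf{H.stz}} if $v\mid p$, and \textup{\textbf{H.Tam}} if $v\mid N$. Then $\loc_v\kappa_n\in H^1_{\FGr}(K_v,T)$.
\end{prop}

\begin{proof}
Suppose $v\nmid Np$. Then $I_v$ acts trivially on $W_n$, so $\eps_n:H^1(I_v,T)\to H^1(I_v,W_n)$ is injective. By Lemma \ref{lem:ES}(iii), $\kappa_n$ is unramified at $v$. It lifts to an unramified class for $\MM$, since $\MM/(\Fr_v-1)\MM$ surjects onto $T/(\Fr_v-1)T$.

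Suppose $v\mid p$. By \textbf{H.stz} the character $\Fil_v^-\Tb$ is nontrivial, so Lemma \ref{lem:left} shows that $\eps_n:H^1(K_v,\Fil_v^-T)\to H^1(K_v,\Fil_v^-W_n)$ is injective. By Lemma \ref{lem:ES}(iii), $\loc_v\kappa_n$ therefore comes from $H^1(K_v,\Fil_v^+T)$. Local duality and \textbf{H.stz} give $H^2(K_v,\Fil_v^+\Tb)=0$. Hence the transition maps between the groups $H^1(K_v,\Fil_v^+T_{k,m,r})$ are onto, and their limit $H^1(K_v,\Fil_v^+\MM)$ surjects onto each of them.

Suppose $v\mid N$. Then $H^1(K_v,T)=0$, by Proposition \ref{prop:tame} and d\'evissage.
\end{proof}

\subsubsection{Local properties at the Kolyvagin primes}

\begin{prop}\label{prop:key}
If $n\ell\in\NN_{k,m,r}$, then
\[
\kappa_{n\ell}(g)=t_\ell(g)\,F_\ell\,\kappa_n(\Fr_\lambda)\qquad\text{for all }g\in G_{K_\lambda}.
\]
\end{prop}

\begin{proof}
Write $F=F_\ell$, and let $\varphi\in G_{K_\lambda}$ lift $\Fr_\lambda$. Choose cocycles $u$ and $y$ on $G_K$ representing $z_n$ and $z_{n\ell}$. Since $s_\ell$ is onto, Lemma \ref{lem:ES}(i) lets us change $y$ by a coboundary so that $s_\ell y=a_\ell u$. By Lemma \ref{lem:ES}(ii) there is $b\in\MM[\GG_{n\ell}]$ with
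\begin{equation}\label{eq:cocycle}
y(g)=\nu_\ell Fu(g)+(g-1)b\qquad(g\in G_{K_\lambda}).
\end{equation}
Take $g=\varphi$ and apply $s_\ell$. As $a_\ell=F+\ell F^{-1}$, we find
\[
(F^2-1)\,s_\ell b=\bigl(a_\ell-(\ell+1)F\bigr)u(\varphi)=-(F^2-1)\,\ell F^{-1}u(\varphi).
\]
As an $\RR[F]$-module, $\MM[\GG_n]$ is a product of copies of $\TT$. So Lemma \ref{lem:basic}(ii) gives $s_\ell b=-\ell F^{-1}u(\varphi)$.

Now pass to $W_{n\ell}=W_n\oplus\eps_\ell W_n$, and denote reductions by a bar. There $s_\ell\bar b=F\bar u(\varphi)$ by \eqref{eq:modT}, the map $\nu_\ell=(\ell+1)(1+\frac{\ell}{2}\eps_\ell)$ is zero, and $g\in G_{K_\lambda}$ acts as $1+t_\ell(g)\eps_\ell$. Thus \eqref{eq:cocycle} becomes
\begin{equation}\label{eq:reduced}
\bar y(g)=\eps_\ell\,t_\ell(g)F\bar u(\varphi)\qquad(g\in G_{K_\lambda}).
\end{equation}
On all of $G_K$ we have $s_\ell\bar y=a_\ell\bar u=0$, so $\bar y=\eps_\ell y'$ for a cocycle $y'$ with values in $W_n$. The map $\eps_\ell:H^1(K,W_n)\to H^1(K,W_{n\ell})$ is injective by Lemma \ref{lem:left}. Hence $y'$ represents $\eps_n\kappa_{n\ell}$, while $\bar u$ represents $\eps_n\kappa_n$. Coboundaries with values in $W_n$ vanish on $G_{K_\lambda}$, so \eqref{eq:reduced} says that $\eps_n\kappa_{n\ell}(g)=\eps_n\,t_\ell(g)F\kappa_n(\varphi)$. Finally, $\eps_n:T\to W_n$ is injective.
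\end{proof}

\begin{thm}\label{thm:KS}
Under \textup{\textbf{H.Tam}} and \textup{\textbf{H.stz}}, the classes of Definition \ref{def:kappa} form an element of $\KS(\TT\otimes\Lac,\FGr)$ with $\kappa_1=\zz_\infty$.
\end{thm}

\begin{proof}
Propositions \ref{prop:away} and \ref{prop:key} are conditions (a) and (b) of Definition \ref{def:KS}. The uniqueness in Definition \ref{def:kappa} gives compatibility as $(k,m,r)$ varies. For $n=1$ that definition says that $\kappa_1$ is the reduction of $z_1=\zz_\infty$.
\end{proof}

Under \textbf{H.stz}, Nekov\'a\v{r}'s group $\tilde H^1_{f,\mathrm{Iw}}(K_\infty,\TT)$ embeds in $H^1(K,\MM)$ \cite[Lemma 9.6.3]{Nek06}. So the equality $\kappa_1=\zz_\infty$ may be read in that group, as it is in \cite{Buy}.

\section{Two complements}\label{sec:compl}

\subsection{The twist in the comparison map}\label{sec:twist}

\begin{proof}[Proof of Theorem \ref{A2}]
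Let $\boldsymbol\kappa$ be a system for the untwisted maps, and let the cocycle $z$ represent $\kappa_1\in H^1(K,\MM)$. Let $\MM^\iota$ be $\MM$ with the action of $G_K$ on $\Lac$ inverted. The pairing on $\TT$ extends bilinearly to an equivariant pairing $\MM\times\MM^\iota\to\RR[[\Gac]](1)$. Let $\tau$ be a complex conjugation, acting through the factor $\TT$ only. Then $z'(g)=\tau z(\tau g\tau)$ is a cocycle with values in $\MM^\iota$, and its reductions satisfy the Greenberg conditions.

The Greenberg conditions for $\MM$ and $\MM^\iota$ are orthogonal, because unramified classes have zero cup product and $\Fil_v^+\TT$ is isotropic. So for $\ell\in\PP_{k,m,r}$, global reciprocity gives $\loc_\lambda(\kappa_\ell\cup z')=0$. Here $\loc_\lambda\kappa_\ell=t_\ell\cdot z(\Fr_\lambda)$, and $z'$ is unramified at $\lambda$. The cup product of $t_\ell$ with the unramified character $\Fr_\lambda\mapsto1$ generates $H^2(K_\lambda,\ZZ/p^k\ZZ)\cong\ZZ/p^k\ZZ$. Therefore
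\begin{equation}\label{eq:recip}
\langle z(\Fr_\lambda),z'(\Fr_\lambda)\rangle=0\quad\text{in }R_{k,m,r}.
\end{equation}

Let $H$ be the kernel of $G_K\to\mathrm{Aut}(\TT)\times\Gac$, which is normal in $G_\QQ$, and let $h\in H$. By Chebotarev's theorem, in any finite quotient of $G_\QQ$ the element $\tau h$ is a Frobenius at some $\ell\nmid Np$. If the quotient is large enough, then $\ell\in\PP_{k,m,r}$ and \eqref{eq:recip} holds with $(\tau h)^2$ in place of $\Fr_\lambda$. The values of $z$ and $z'$ at $(\tau h)^2$ are $e=z(h)+\tau z'(h)$ and $\tau e$. Letting $k,m,r$ grow, we obtain
\[
Q\bigl(z(h)+\tau z'(h)\bigr)=0\quad\text{for all }h\in H,\qquad\text{where }Q(e)=\langle e,\tau e\rangle .
\]
The quadratic form $Q$ is nonzero, since $\tau$ has eigenvalues $1$ and $-1$.

Let $V$ and $V^\iota$ be obtained from $\MM$ and $\MM^\iota$ by extending scalars to the fraction field of $\RR[[\Gac]]$. The map $(z,z')$ is a $G_K$-equivariant homomorphism on $H$, so its image spans a subrepresentation $U$ of $V\oplus V^\iota$. A quadratic form that vanishes on a subgroup vanishes on its span, so $Q(e_1+\tau e_2)=0$ for all $(e_1,e_2)\in U$. Hence $U$ contains neither $V$ nor $V^\iota$. These two representations are irreducible, by the assumption on $\Tb$, and have different determinants. Thus $U=0$, and $\kappa_1$ is inflated from $H^1(G_K/H,\MM)$.

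To see that this group vanishes, note that some element of $G_K$ acts on $\Tb$ as a scalar other than $1$. Indeed, by Dickson's classification, either the projective image of $G_K$ contains a Klein four-group, or the image normalizes a torus. In the first case, lifts of two generators of the four-group have commutator $-1$. In the second, the image is generated by matrices $g$ that are antidiagonal over $\overline{\mathbb F}_p$, and these satisfy $g^2=-\det g$. They cannot all have determinant $-1$, since $[K(\mu_p):K]>2$. The prime-to-$p$ part of an element acting as such a scalar is central in $G_K/H$, and acts on $\MM$ as a scalar $\zeta$ with $\zeta-1$ a unit. Hence $H^1(G_K/H,\MM)=0$.
\end{proof}

\subsection{Removing the Tamagawa hypothesis}\label{sec:notam}
We repeat at $v\mid N$ the argument used at $p$. The role of \textbf{H.stz} is played by the vanishing of universal norms in $H^0$, a device familiar from \cite[\S4.6 and Appendix B]{Rub}.

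\begin{proof}[Proof of Theorem \ref{A3}]
Only the case $v\mid N$ of Proposition \ref{prop:away} used \textbf{H.Tam}. Since $v$ is split over $\QQ$, its decomposition group in $\Gac$ is infinite \cite{Bri}. Let $X$ be a finite $G_{K_v}$-module of $p$-power order. Some element of $G_{K_v}$ acts trivially on $X$ and nontrivially on $K_\infty$. As $\Lac/p$ is a domain, it follows that
\begin{equation}\label{eq:noinv}
H^0(K_v,X\otimes\Lac)=0.
\end{equation}
Applying this to the finite module $H^1(I_v,X)$ shows that every class in $H^1(K_v,X\otimes\Lac)$ is unramified. By passage to the limit $\loc_vz_n$ is unramified, so it comes from the cohomology of $(\TT^{I_v}\otimes\Lac)[\GG_n]$.

Fix $k$ and $m$. Let $X^+$ be the image of $\TT^{I_v}$ in $X=\TT/(\pi^k,x^m)\TT$, and put $X^-=X/X^+$. The set $\NN_{k,m,r}$ does not depend on $r$, so in the limit over $r$ we have $\kappa_n\in H^1(K,X\otimes\Lac)$. Let $W_n^-=X^-[\GG_n]/(\eps_\ell^2:\ell\mid n)$. The map
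\[
\eps_n:H^1(K_v,X^-\otimes\Lac)\lra H^1(K_v,W_n^-\otimes\Lac)
\]
is injective, by \eqref{eq:noinv} for $W_n^-/\eps_nX^-$. It sends the image of $\kappa_n$ to the image of $z_n$, which is zero. So $\loc_v\kappa_n$ comes from
\[
H^1(K_v,X^+\otimes\Lac)=(X^+\otimes\Lac)/(\Fr_v-1).
\]
This group is a quotient of $(\TT^{I_v}\otimes\Lac)/(\Fr_v-1)=H^1_{\FGr}(K_v,\MM)$, as required.
\end{proof}

\end{document}
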